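\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\pf}{\medskip\noindent{\sc Proof}}
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\rem}{\medskip\noindent{\sc Remark. }}

\begin{document}

\title[Hermite interpolation at eleven and fifteen points]
{Uniform Hermite interpolation at eleven \\ and fifteen generic points of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aim of this paper is to determine the least degree in which Hermite
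interpolation of a given order is possible at $11$ or at $15$ generic points
of the plane. We prove that, for every $m$, these points taken with
multiplicity $m$ impose independent conditions on curves of degree $d$
whenever the number of conditions does not exceed the number of coefficients.
We also prove the Segre--Harbourne--Gimigliano--Hirschowitz conjecture for
these systems in all degrees not divisible by $3$. In the other degrees a
system which is expected to be empty contains at most one curve.
\end{abstract}

\maketitle

\section{Introduction.}

Throughout the paper $\N=\{0,1,2,\dots\}$, the field $\K$ has characteristic
zero, and $d$, $m$, $r$ are positive integers. We write $\LL_d(m^r)$ for the
vector space of polynomials in two variables, of degree at most $d$, which
vanish to order at least $m$ at $r$ generic points of $\K^2$. Put
$$v=v(d,m,r)=\frac{(d+1)(d+2)}{2}-r\,\frac{m(m+1)}{2}.$$
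Then $\dim\LL_d(m^r)\geq\max\{0,v\}$, and the system is called
{\it non-special} if equality holds.

The {\it uniform Hermite problem} asks for a polynomial of degree at most $d$
whose partial derivatives of order less than $m$ take prescribed values at the
$r$ points. It is solvable for all data exactly when $\dim\LL_d(m^r)=v$, which
requires $v\geq0$. This leads to the following question:

Is the inequality $v\geq0$ also sufficient, once $r\geq10$?

A positive answer is predicted by the conjecture of Segre, Harbourne,
Gimigliano and Hirschowitz. For equal multiplicities the conjecture says that
$\LL_d(m^r)$ is non-special for all $r\geq10$ (see \cite{Hi} and
\cite[Section 1]{CM10}). This was proved for $m\leq12$ by C.~Ciliberto and
R.~Miranda \cite{CM12}, for $m\leq42$ by M.~Dumnicki \cite{D42}, and for
$r\geq4m^2$ by J.~Ro\'e \cite{R}. It holds for all $m$ when $r$ is a square
(\cite{E}, \cite{CMsq}, \cite{R}). Further cases can be found in \cite{HR},
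and a range of ratios $d/m$ for ten points is treated in \cite{CM10}.

Recently Nagata's conjecture was proved by OpenAI \cite{O}; see the accounts
by J.~Tevelev \cite{T} and A.~Ito \cite{I}. For $r\geq10$ it gives
$\LL_d(m^r)=0$ if $d\leq m\sqrt r$. Together with the Kawamata--Viehweg
theorem it also gives non-speciality if $d+3>(m+1)\sqrt r$. For non-square $r$
this leaves the degrees
\begin{equation}\label{window}
m\sqrt r<d<m\sqrt r+\sqrt r-3,
\end{equation}
and $v$ changes sign near the middle of this interval. So for $r=11$ and
$r=15$ the question stayed open for a positive proportion of all
multiplicities. We answer it for these two numbers of points.

\begin{thm}\label{main}
Let $r=11$ or $r=15$, and let $d,m\geq1$.
\begin{enumerate}
\item If $v\geq0$ then $\dim\LL_d(m^r)=v$.
\item If $v<0$ then $\LL_d(m^r)=0$, except possibly when $3\mid d$ and
$d>m\sqrt r$. In that case $\dim\LL_d(m^r)\leq1$.
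\end{enumerate}
In particular $\LL_d(m^{11})$ and $\LL_d(m^{15})$ are non-special for all $m$
and all $d$ not divisible by $3$.
\end{thm}

Part (1) settles the interpolation problem with no exceptions. Part (2) falls
short of the full conjecture: for each $m$ there is at most one degree in which
we do not exclude a single unexpected curve.

We begin as in \cite{O}, in the simplified form of \cite{T}. The points are
moved towards a smooth cubic, and theta functions degenerate to monomials whose
exponents fill a triangle. Pushing the slices of such a set of exponents to a
coordinate axis is also a known operation, and \cite{I} applies it several
times in different directions. In general these steps produce a rounding error
in every row. This is harmless for Nagata's inequality, but not inside
\eqref{window}. The new ingredient is a choice of one irrational slope and of
two directions of pushing for which the first step has no rounding error on one
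side, and the errors left after the second step all have the same sign
(Proposition \ref{wedge}).

Sections 2 and 3 describe the reductions and solve the problem for the
triangle. In section 4 we pass from plane curves to the triangle. Theorem
\ref{main} is proved in section 5, and section 6 describes the degrees left
undecided.

\section{Generic rank of a family.}

The minors of the matrix of a Hermite problem are polynomials with integer
coefficients in the coordinates of the nodes. Hence we may assume $\K=\C$.
We fix $m$ and put $\mu=m(m+1)/2$.

By a {\it family} we mean a finite sequence $f=(f_\alpha)$ of holomorphic
functions on a nonempty connected open set $U\subset\C^2$. The coordinates are
denoted by $(\xi,\eta)$. For $P=(P_1,\dots,P_k)\in U^k$ let $J(f,P)$ be the
matrix with entries
$$\frac{\partial^{a+b}f_\alpha}{\partial\xi^a\partial\eta^b}(P_l),
\qquad a+b<m,\quad l=1,\dots,k,$$
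the columns being indexed by $\alpha$. Its rank is the dimension of the image
of the linear span of $f$ in
$\bigoplus_l\mathcal O_{P_l}/\mathfrak m_{P_l}^m$. The {\it generic rank of $f$
at $k$ nodes} is
$$\rho_k(f)=\max\{\operatorname{rank}J(f,P):P\in U^k\}.$$
It is at most $k\mu$, and at most the number of functions in $f$. If $\Pi_d$ is
the family of all monomials of degree at most $d$, then
\begin{equation}\label{dimrank}
\dim\LL_d(m^r)=\binom{d+2}{2}-\rho_r(\Pi_d).
\end{equation}

We say that {\it $f$ reduces to $g$}, and write $f\red g$, if
$\rho_k(f)\geq\rho_k(g)$ for every $k$. This relation is transitive.

\begin{lem}\label{rules}
Let $f$ be a family on $U$ and let $g$ be a family on $U'$.
\begin{enumerate}
\item The numbers $\rho_k(f)$ do not change if $f$ is restricted to a nonempty
connected open subset of $U$.
\item Let $\Phi:U'\to U$ and $u:U'\to\C$ be holomorphic. If every member of $g$
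is a linear combination of the functions $u\cdot(f_\alpha\circ\Phi)$, then
$f\red g$.
\item Let $g^\varepsilon$ be families on $U'$ which converge to $g$, member by
member and locally uniformly, as $\varepsilon\to0$. If $f\red g^\varepsilon$
for all small $\varepsilon>0$, then $f\red g$.
\end{enumerate}
\end{lem}

\pf.
(1) A minor of $J(f,P)$ is holomorphic in $P\in U^k$. If it is not identically
zero, it does not vanish identically on any nonempty open set.

(2) For $Q\in U'$ the rule $F\mapsto u\cdot(F\circ\Phi)$ induces a linear map
$\mathcal O_{\Phi(Q)}/\mathfrak m^m\to\mathcal O_Q/\mathfrak m^m$. Therefore
the rank of $J(g,(Q_l))$ is at most the rank of $J(f,(\Phi(Q_l)))$.

(3) Choose $P$ and a nonzero minor of $J(g,P)$ of size $\rho_k(g)$. All
derivatives converge, so the same minor of $J(g^\varepsilon,P)$ is nonzero for
small $\varepsilon$.
\epf

\section{Reductions of a triangle.}

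To finite sets $B\subset\Z\times\R$ and $T\subset\Z\times\N$ we attach two
families on $\C^2$:
$$\EE(B)=\big(e^{x\xi+y\eta}\big)_{(x,y)\in B},\qquad
\MM(T)=\big(e^{x\xi}\eta^{i}\big)_{(x,i)\in T}.$$
Let $c_x$ be the number of points of $B$ with first coordinate $x$. The
{\it compression} of $B$ and the {\it shear} of $T$ are
$$B^{\downarrow}=\{(x,i)\in\Z\times\N:i<c_x\},\qquad
\sigma T=\{(x-i,i):(x,i)\in T\}.$$
Both operations preserve cardinality. The {\it $n$-th row} of $T$ is
$T_n=\{x:(x,n)\in T\}$.

For a positive integer $\nu$ put
$$\theta=\frac{\sqrt{\nu(\nu+2)}-\nu}{2},\qquad\text{so that}\qquad
\theta(\theta+\nu)=\frac{\nu}{2}.$$
We have $0<\theta<1/2$, and $\theta$ is irrational because
$\nu(\nu+2)=(\nu+1)^2-1$ is not a square. For a rational number $D>0$ define
the {\it triangle}
$$W(\nu,D)=\{(x,y):x\in\Z,\ D-y\in\N,\ \theta y<x<(\theta+\nu)y\}.$$
All its points have $x>0$ and $y>0$.

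The next three lemmas are elementary; arguments of the same kind are used in
\cite{O}, \cite{T} and \cite{I}. The proposition which follows them is the core
of the paper.

\begin{lem}\label{compress}
$\EE(B)\red\MM(B^\downarrow)$.
\end{lem}

\begin{lem}\label{shear}
$\MM(T)\red\EE(\sigma T)$.
\end{lem}

\begin{lem}\label{rows}
If every row of $T$ consists of consecutive integers, then
$$\rho_k(\MM(T))\geq\sum_{n=0}^{m-1}\min\{\#T_n,\ k(m-n)\}.$$
\end{lem}

\begin{prop}\label{wedge}
Let $W=W(\nu,D)$ and $k=\nu+2$. Then
$$\rho_k(\EE(W))=\min\{\#W,\ k\mu\}.$$
\end{prop}

\pf\ (Lemma \ref{compress}).
Fix $x$. The derivatives of order less than $c_x$ of the functions $e^{y\eta}$,
$(x,y)\in B$, taken at $\eta=0$, form an invertible Vandermonde matrix. So for
each $i<c_x$ some linear combination of these functions has the form
$g_{x,i}(\eta)=\eta^i+O(\eta^{c_x})$. By Lemma \ref{rules}(2) the family
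$\EE(B)$ reduces to the family of the functions
$\varepsilon^{-i}e^{x\xi}g_{x,i}(\varepsilon\eta)$, $(x,i)\in B^\downarrow$.
They converge to $e^{x\xi}\eta^i$, and Lemma \ref{rules}(3) applies.
\epf

\pf\ (Lemma \ref{shear}).
The substitution $\Phi(\xi,\eta)=(\xi,e^{\eta-\xi})$ turns $e^{x\xi}\eta^i$
into $e^{(x-i)\xi+i\eta}$. Use Lemma \ref{rules}(2).
\epf

\pf\ (Lemma \ref{rows}).
Take the nodes $(\xi_l,0)$ with distinct real $\xi_1,\dots,\xi_k$. At these
nodes the derivative $\partial_\xi^a\partial_\eta^b(e^{x\xi}\eta^n)$ vanishes
unless $b=n$. Hence the matrix splits into blocks indexed by $n<m$. Up to the
factor $n!$, the $n$-th block consists of the derivatives of order less than
$m-n$ of the functions $e^{x\xi}$, $x\in T_n$. In the coordinate $t=e^\xi$
these functions span the polynomials of degree less than $\#T_n$, multiplied by
a fixed power of $t$. By Hermite interpolation in one variable, at $k$ distinct
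nonzero points, the block has rank $\min\{\#T_n,k(m-n)\}$.
\epf

\pf\ (Proposition \ref{wedge}).
Put $S=W^\downarrow$ and $T=(\sigma S)^\downarrow$. Then $\#T=\#W$, and by
Lemmas \ref{compress} and \ref{shear}
$$\EE(W)\red\MM(S)\red\EE(\sigma S)\red\MM(T).$$
It suffices to show that $\rho_k(\MM(T))\geq\min\{\#T,k\mu\}$.

First we compute $S$. Let $\beta=1/(\theta+\nu)$. The choice of $\theta$ gives
\begin{equation}\label{two}
\frac1\theta-\beta=\frac{\nu}{\theta(\theta+\nu)}=2.
\end{equation}
So for $x\geq1$ the points of $W$ over $x$ correspond to the numbers
$y\in D+\Z$ with
$$\beta x<y<\beta x+2x,\qquad y\leq D.$$
The number $\beta x$ is irrational. List the elements of $D+\Z$ greater than
$\beta x$ in increasing order. Exactly the first $2x$ of them are less than
$\beta x+2x$. Those which are at most $D$ form an initial segment of length
$\#\{i\in\N:D-i>\beta x\}$. The number $c_x$ is the smaller of these two
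lengths, hence
$$S=\{(x,i)\in\Z\times\N:\ i<2x,\ \ i+\beta x<D\}.$$

Next we compute $T$. Substituting $x=z+i$ we see that $(z,i)\in\sigma S$ if and
only if
$$i\geq i_z:=\max\{0,1-2z\}\qquad\text{and}\qquad(1+\beta)i+\beta z<D.$$
Therefore, for $n\in\N$,
$$(z,n)\in T\iff(1+\beta)i_z+\beta z<R_n,\qquad
\text{where } R_n=D-(1+\beta)n.$$
For $z\geq1$ the left side of the inequality is $\beta z$. For $z\leq0$ it is
$(2+\beta)(1-z)-1$, which equals $(1-z)/\theta-1$ by \eqref{two}. Put
$$a_n=R_n/\beta,\qquad b_n=\theta(R_n+1).$$
We obtain
$$T_n=\{z\in\Z:1-b_n<z\leq0\}\cup\{z\in\Z:1\leq z<a_n\}.$$
Thus every row consists of consecutive integers. If $R_n\leq0$ then $a_n\leq0$
and $b_n\leq\theta<1$, so the row is empty. If $R_n>0$ then $a_n,b_n>0$ and
$$\#T_n=\lceil a_n\rceil+\lceil b_n\rceil-2.$$

When $n$ grows by one, $a_n$ drops by $(1+\beta)/\beta=\theta+\nu+1$. By
\eqref{two}, $b_n$ drops by $\theta(1+\beta)=1-\theta$. The irrational parts
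cancel, as they do for complementary Beatty sequences, and we get
$$a_n+b_n=s-kn,\qquad\text{where } s=a_0+b_0.$$
For real $a$, $b$ the sum $\lceil a\rceil+\lceil b\rceil$ is either
$\lceil a+b\rceil$ or $\lceil a+b\rceil+1$. With $K=\lceil s\rceil-1$ this
gives
\begin{equation}\label{twovalues}
K-kn-1\leq\#T_n\leq K-kn\qquad\text{whenever } R_n>0.
\end{equation}
The integer $K$ does not depend on $n$. There are two cases.

Case 1. $K\leq km$. By \eqref{twovalues} every nonempty row satisfies
$\#T_n\leq k(m-n)$. In particular the rows with $n\geq m$ are empty. Lemma
\ref{rows} gives $\rho_k(\MM(T))\geq\#T$.

Case 2. $K\geq km+1$. Let $n<m$. Then $a_n+b_n>K-kn>1$, whereas $R_n\leq0$
would imply $a_n+b_n\leq\theta$. So $R_n>0$, and \eqref{twovalues} yields
$\#T_n\geq k(m-n)$. Lemma \ref{rows} gives $\rho_k(\MM(T))\geq k\mu$.
\epf

\rem
Take $\nu=9$ and $D=10/3$, which will correspond to curves of degree $10$. The
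lengths of the rows change as follows:
$$W:\ (3,12,21,30)\ \longrightarrow\ S:\ (31,22,11,2)\ \longrightarrow\
T:\ (33,22,11).$$
For eleven triple points Lemma \ref{rows} applied to $S$ gives only the rank
$64$. Applied to $T$ it gives the full rank $66$.

\section{Interpolation near a cubic.}

In this section $D=d/3$, and $(\nu,h)$ is one of the pairs $(9,1)$, $(3,3)$.
Thus $h\nu=9$. Let
$$Y=\{y>0:D-y\in\N\}.$$
For $y\in Y$ the numbers $3y$ and $\nu y$ are positive integers.

\begin{thm}\label{transfer}
For every $k\geq1$ we have
$$\rho_{hk}(\Pi_d)\geq h\,\rho_k\big(\EE(W(\nu,D))\big).$$
\end{thm}

For $h=1$ this is the degeneration of \cite{O}, in the form given in \cite{T}
for degrees divisible by $3$. For $h=3$ we also divide the functions into
blocks, each of which dominates at its own group of nodes. For monomials such a
division goes back to the exceptional sets of \cite[Theorem 2]{D05}; see also
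\cite{D42}. We give a complete proof.

We recall some classical facts on theta functions. For $\lambda>0$ and integers
$n\geq1$, $x$ let
$$\vartheta_{n,x}(\xi)=\sum_{j\equiv x\ (\mathrm{mod}\ n)}
\exp\Big(-\frac{\lambda j^2}{2n}+j\xi\Big).$$
As $x$ runs over the residues modulo $n$, these functions form a basis of the
space $\Theta_n$ of entire functions satisfying
$$f(\xi+2\pi\sqrt{-1})=f(\xi),\qquad
f(\xi+\lambda)=e^{n(\xi+\lambda/2)}f(\xi).$$
This is the space of sections of the $n$-th power of a line bundle of degree
one on the elliptic curve $\C/(2\pi\sqrt{-1}\,\Z+\lambda\Z)$. The map
$\varphi=(\vartheta_{3,0},\vartheta_{3,1},\vartheta_{3,2})$ embeds this curve
in the projective plane as a smooth cubic $G(X_0,X_1,X_2)=0$.

Let $\mathcal C_\lambda$ be the family on $\C^2$ consisting of the functions
$$e^{y\eta}\,\vartheta_{9y,x}(\xi),\qquad y\in Y,\quad x\in\Z/9y\Z.$$
The proof of Theorem \ref{transfer} rests on the following lemma.

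\begin{lem}\label{cone}
For every $\lambda>0$ we have $\Pi_d\red\mathcal C_\lambda$.
\end{lem}

\pf\ (Theorem \ref{transfer}).
Write $W=W(\nu,D)$. For $l=0,\dots,h-1$ put $\gamma_l=\theta+(l+\frac12)\nu$
and consider the affine automorphism
$$\Phi_l(\xi,\eta)=\Big(\xi+\frac{\lambda\gamma_l}{9},\
\eta-l\nu\xi-\frac{\lambda\gamma_l^2}{18}\Big).$$
Completing the square we get
\begin{equation}\label{chart}
\big(e^{y\eta}\vartheta_{9y,x}\big)\circ\Phi_l=
\sum_{j\equiv x\ (\mathrm{mod}\ 9y)}
\exp\Big(-\frac{\lambda(j-\gamma_ly)^2}{18y}\Big)\,e^{(j-l\nu y)\xi+y\eta}.
\end{equation}

Let $(x,y)\in W$ and put $w=x-\gamma_0y$. The inequalities defining $W$ say
that $|w|<\nu y/2$. For $l=0,\dots,h-1$ define
$$f_{l,x,y}=\exp\Big(\frac{\lambda w^2}{18y}\Big)\,
e^{y\eta}\,\vartheta_{9y,\,x+l\nu y}(\xi).$$
This is a constant multiple of a member of $\mathcal C_\lambda$. Let $f$ be the
family of all the functions $f_{l,x,y}$.

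We compose $f_{l,x,y}$ with $\Phi_{l'}$ and use \eqref{chart}. Since
$9y=h\nu y$, the indices $j$ in the sum are the numbers $j=x+(l'+N)\nu y$ with
$N\equiv l-l'\pmod h$. For these $j-\gamma_{l'}y=w+N\nu y$. Hence
$$f_{l,x,y}\circ\Phi_{l'}=\sum_{N\equiv l-l'\ (\mathrm{mod}\ h)}
\exp\Big(-\lambda\,\frac{(w+N\nu y)^2-w^2}{18y}\Big)\,
e^{(x+N\nu y)\xi+y\eta}.$$
For every integer $N$ we have
$$(w+N\nu y)^2-w^2\geq\nu y\,(\nu y-2|w|)\,N^2,$$
and the coefficient of $N^2$ is positive. So, as $\lambda\to\infty$, the sum of
the terms with $N\neq0$ tends to zero locally uniformly. The term with $N=0$
occurs only for $l=l'$. Therefore
$$f_{l,x,y}\circ\Phi_{l'}\longrightarrow
\begin{cases}e^{x\xi+y\eta}&\text{if } l=l',\\ 0&\text{if } l\neq l'.\end{cases}$$

Choose $P=(P_1,\dots,P_k)$ for which $J(\EE(W),P)$ has rank $\rho_k(\EE(W))$.
Write the $h$ matrices $J(f\circ\Phi_{l'},P)$ one under another. The resulting
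matrix converges to the block diagonal matrix with $h$ blocks equal to
$J(\EE(W),P)$. For large $\lambda$ its rank is thus at least
$h\rho_k(\EE(W))$. By the chain rule its rows are linear combinations of the
rows of the matrix of $f$ at the $hk$ nodes $\Phi_{l'}(P_i)$. For such
$\lambda$, Lemma \ref{cone} gives
$$\rho_{hk}(\Pi_d)\geq\rho_{hk}(\mathcal C_\lambda)\geq\rho_{hk}(f)
\geq h\,\rho_k(\EE(W)).$$
\epf

\pf\ (Lemma \ref{cone}).
For $n\geq1$ the map $H\mapsto H(\varphi)$ sends ternary forms of degree $n$
into $\Theta_{3n}$, and its kernel consists of the multiples of $G$. Its image
has dimension $\binom{n+2}{2}-\binom{n-1}{2}=3n$, so it is onto. For $y\in Y$
and $x\in\Z/9y\Z$ we can therefore choose a form $H_{x,y}$ of degree $3y$ with
$H_{x,y}(\varphi)=\vartheta_{9y,x}$. Then
$$F_{x,y}=G^{D-y}H_{x,y}$$
is a form of degree $d$.

Since the cubic is smooth, $\partial G/\partial X_0$ is a nonzero quadratic
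form. Hence $g=(\partial G/\partial X_0)(\varphi)$ is not identically zero.
Take a bounded bidisc $U\subset\C^2$ such that $g(\xi)$ and
$\vartheta_{3,0}(\xi)$ have no zeros on its closure. On $U$ put
$$\Psi_\varepsilon(\xi,\eta)=\varphi(\xi)+
\Big(\frac{\varepsilon e^{-\eta}}{g(\xi)},\,0,\,0\Big)\in\C^3.$$
By Taylor's formula $G(\Psi_\varepsilon)=\varepsilon e^{-\eta}+O(\varepsilon^2)$.
Consequently, uniformly on $U$,
\begin{equation}\label{normal}
\varepsilon^{-(D-y)}\,e^{D\eta}\,F_{x,y}(\Psi_\varepsilon)\longrightarrow
e^{y\eta}\,\vartheta_{9y,x}(\xi)\qquad\text{as }\varepsilon\to0.
\end{equation}

Write $\Psi_\varepsilon=(\psi_0,\psi_1,\psi_2)$. For small $\varepsilon$ the
function $\psi_0$ has no zeros on $U$, and
$F(\Psi_\varepsilon)=\psi_0^d\,F(1,\psi_1/\psi_0,\psi_2/\psi_0)$ for every form
$F$ of degree $d$. We apply Lemma \ref{rules}(2) with $u=e^{D\eta}\psi_0^d$ and
$\Phi=(\psi_1/\psi_0,\psi_2/\psi_0)$. It shows that $\Pi_d$ reduces to the
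family formed by the left sides of \eqref{normal}. Parts (3) and (1) of the
same lemma finish the proof.
\epf

\section{Main results.}

We can now put the two previous sections together.

\pf\ (Theorem \ref{main}).
Take $(\nu,h)=(9,1)$ for $r=11$ and $(\nu,h)=(3,3)$ for $r=15$. In both cases
$r=hk$ with $k=\nu+2$. Let $W=W(\nu,d/3)$. Theorem \ref{transfer} and
Proposition \ref{wedge} give
$$\rho_r(\Pi_d)\geq\min\{h\cdot\#W,\ r\mu\}.$$
For $y\in Y$ the interval $(\theta y,(\theta+\nu)y)$ has irrational endpoints
and integer length $\nu y$, so it contains $\nu y$ integers. Put $\delta=1$ if
$3\mid d$, and $\delta=0$ otherwise. With $n=3y$ we get
$$h\cdot\#W=\sum_{\substack{1\leq n\leq d\\ n\equiv d\ (\mathrm{mod}\ 3)}}3n
=\binom{d+2}{2}-\delta,$$
because $3n=\binom{n+2}{2}-\binom{n-1}{2}$. By \eqref{dimrank},
$$\max\{0,v\}\leq\dim\LL_d(m^r)\leq\max\{\delta,v\}.$$
This proves the theorem when $3\nmid d$ or $v\geq1$. It also gives
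$\dim\LL_d(m^r)\leq1$ in all other cases.

Let $3\mid d$. Then $\binom{d+2}{2}\equiv1\pmod3$. On the other hand $\mu$ is
congruent to $0$ or $1$ modulo $3$, so neither $11\mu$ nor $15\mu$ is congruent
to $1$. Hence $v\neq0$, and part (1) is proved.

It remains to show that $\LL_d(m^r)=0$ if $3\mid d$ and $d<m\sqrt r$. This is a
case of Nagata's inequality \cite{O}, but it also follows from the above.
Suppose that $F\neq0$ belongs to $\LL_d(m^r)$. Then $F^j$ belongs to
$\LL_{jd+1}((jm)^r)$ for every $j\geq1$, and $jd+1$ is not divisible by $3$.
But
$$v(jd+1,jm,r)=\tfrac12(d^2-rm^2)j^2+O(j)$$
is negative for large $j$. So this space is zero, a contradiction.
\epf

\begin{cor}\label{least}
Let $r=11$ or $r=15$. The least degree in which arbitrary derivatives of order
less than $m$ can be prescribed at $r$ generic points of $\K^2$ is
$$d(m,r)=\left\lceil\frac{\sqrt{4rm(m+1)+1}-3}{2}\right\rceil.$$
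\end{cor}

\pf.
The inequality $v\geq0$ is equivalent to $(2d+3)^2\geq4rm(m+1)+1$.
\epf

\rem
The table lists the first multiplicities $m>42$ for which $d(m,r)$ lies in the
interval \eqref{window}, together with the dimension $v$ of the system in that
degree.
$$\begin{array}{c|ccccc|ccccc}
 & \multicolumn{5}{c|}{r=11} & \multicolumn{5}{c}{r=15}\\ \hline
m      & 50  & 53  & 56  & 69  & 72  & 43  & 44  & 45  & 46  & 51\\
d(m,r) & 166 & 176 & 186 & 229 & 239 & 167 & 171 & 175 & 179 & 198\\
v      & 3   & 12  & 22  & 0   & 12  & 6   & 28  & 51  & 75  & 10
\end{array}$$

\rem
The matrix of the Hermite problem is square when $v=0$, that is, when
$$(2d+3)^2-r(2m+1)^2=1-r.$$
For $r=11$ the solutions include $(d,m)=(10,3)$, $(20,6)$, $(229,69)$,
$(428,129)$. For $r=15$ they include $(4,1)$, $(8,2)$, $(43,11)$, $(74,19)$,
$(349,90)$. Multiplying $2d+3+(2m+1)\sqrt r$ by $10+3\sqrt{11}$, respectively
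by $4+\sqrt{15}$, we obtain infinitely many solutions. By Theorem \ref{main}
all these interpolation problems are uniquely solvable at generic nodes.

\section{Remaining degrees.}

Call a pair $(d,m)$ {\it undecided} if $v<0$, $3\mid d$ and $d>m\sqrt r$. For
all other pairs the system is non-special by Theorem \ref{main}.

\begin{prop}\label{rest}
Let $r=11$ or $r=15$. Every undecided pair satisfies
$$0<d-m\sqrt r<\frac{\sqrt r-3}{2}.$$
Each $m$ belongs to at most one undecided pair. The set of those $m$ which do
has upper density at most $(\sqrt r-3)/6$, which is less than $0.053$ for
$r=11$ and less than $0.146$ for $r=15$.
\end{prop}

\pf.
From $v<0$ we get $(2d+3)^2<r(2m+1)^2+1-r$, hence $2d+3<(2m+1)\sqrt r$. This is
the stated inequality, and the interval it allows for $d$ is shorter than $1$.
Since $d/3$ is an integer, the fractional part of $m\sqrt r/3$ must exceed
$1-(\sqrt r-3)/6$. The multiples of an irrational number are uniformly
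distributed modulo $1$, which gives the bound on the density.
\epf

\rem
The loss of one dimension comes from the form $G^{d/3}$, which is not used in
the proof of Lemma \ref{cone}. We have not been able to show that it raises the
rank for the undecided pairs. In view of \cite{D42}, the first systems for
which the conjecture remains unproved are $\LL_{156}(47^{11})$ and
$\LL_{186}(48^{15})$. Each of them has dimension $0$ or $1$.

\end{document}
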